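# Error bounds for mean-field approximations of the TASEP master equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master equation of the totally asymmetric simple exclusion process (TASEP) on $n$ sites has $2^n$ unknowns, while the mean-field approximation of order $m$ has fewer than $n2^{m+1}$. We bound the error of every equilibrium of this approximation for unit internal rates. The error decays exponentially in $m$, uniformly in $n$, on an explicit part of the low- and high-density phases, and algebraically in the maximum-current phase. Off the critical line, any prescribed accuracy is reached with an order that stays bounded as $n$ grows. On the critical line the order must grow at least like $\log n$.

## 1. Introduction

TASEP originated as a model of ribosome traffic on mRNA (MacDonald et al., 1968) and has become a standard example of a driven particle system. We number the sites $1,\dots,n$ in the direction of motion and write $\tau_x\in\{0,1\}$ for the occupation of site $x$. Particles enter at rate $\alpha\in(0,1]$, hop to an empty right neighbor at rate $1$, and leave at rate $\beta\in(0,1]$. The stationary state has a low-density phase (LD, $\alpha<\min(\beta,\frac12)$), a high-density phase (HD, $\beta<\min(\alpha,\frac12)$) and a maximum-current phase (MC, $\alpha,\beta\ge\frac12$). The remaining parameters $\alpha=\beta<\frac12$ form the *critical line*.

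To reduce the master equation, Pioch et al. (2024) keep the distributions on windows of $m$ consecutive sites and close the equations by
$$
\langle X_x\cdots X_{x+m}\rangle\approx\frac{\langle X_x\cdots X_{x+m-1}\rangle\,\langle X_{x+1}\cdots X_{x+m}\rangle}{\langle X_{x+1}\cdots X_{x+m-1}\rangle},\qquad X_i\in\{\tau_i,1-\tau_i\}. \tag{1}
$$
For $m=1$ this is the ribosome flow model. They express the defect in (1) as a conditional covariance, which does not yet bound the error of a solution. Their simulations suggest that $m$ may be chosen independently of $n$ away from the phase transitions, but not on the critical line. They leave a proof open. In this paper we

- prove an error bound $Ce^{-\gamma m}$, valid for all $n$, on a part of LD and HD that includes all their points with $\max(\alpha,\beta)\ge\frac12$ (Theorem 8),
- prove an algebraic bound, valid for all $n$, on the whole MC phase including its boundary (Theorem 9),
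- and show that one fixed order becomes exact in the bulk as $n\to\infty$ at every point of LD and HD, while all orders up to a multiple of $\log n$ fail on the critical line (Theorem 11).

The closest earlier results are the following. Pelizzola and Pretti (2017) studied $m=2,3$, partly numerically, and found the exact phase diagram but a localized domain wall on the critical line. Pioch et al. (2026) proved that the closure has a probabilistic state space and at least one equilibrium. Uniqueness is open, so we prove our bounds for all equilibria. We know of no earlier bound on the equilibrium error for general $m$.

Several of our tools have predecessors. The Markov extension in Section 2 underlies the local structure theory of Gutowitz et al. (1987). Maximum-entropy closures are known to preserve entropy production (Gorban et al., 2004); see Hu and Ramanan (2024) for an H-theorem for a Markov closure. The comparison with a reference measure follows Yau (1991), and Lemma 2(d) is a lattice analogue of the boundary entropy inequality of Dubois and LeFloch (1988). The new steps are the estimate at the exit of the chain (Proposition 6) and a second, nonlinear balance law that carries it through the bulk without loss in $n$ (Lemma 7).

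Section 2 derives the entropy balance and Section 3 treats the ends of the chain. Section 4 contains the uniform bounds, Section 5 considers long lattices, and Section 6 concludes. Throughout, $C$ and $\gamma$ are positive constants that depend only on $\alpha,\beta$ and may change from line to line.

## 2. Entropy balance at an equilibrium

Write the generator of TASEP as $L=\sum_{y=0}^nL_y$. Bond $0$ is the entry, bond $n$ is the exit, and bond $y$ otherwise joins sites $y$ and $y+1$. For such a bond, $\tau^y$ is $\tau$ with these two sites exchanged. Let $\pi_n=\pi_n^{\alpha,\beta}$ be the stationary distribution, with densities $\rho_x^*$ and current $J_n(\alpha,\beta)$. Let $\nu_a$ be the Bernoulli product measure of density $a$, and put
$$
j(r)=r(1-r),\qquad \lambda(r)=\log\frac r{1-r}.
$$

A state of the order-$m$ model is a family of distributions $p_I$ on the windows $I$ of length $m$ that agree on overlaps. Equilibria exist, and all their entries are positive because the boundary of the state space is repellent. This is proved by Pioch et al. (2026) for $2\le m<n$ and by Margaliot and Tuller (2012) for $m=1$. For $m=n$ the model is exact. We identify an equilibrium with its *Markov extension*
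$$
\mu=\prod_{x=1}^{n-m+1}p_{[x,x+m-1]}\Big/\prod_{x=2}^{n-m+1}p_{[x,x+m-2]},
$$
and from now on $\langle\cdot\rangle$ denotes expectation under $\mu$. The conditional probability
$$
c_x=\mu(\tau_x=1\mid\tau_1,\dots,\tau_{x-1})
$$
depends only on the $m-1$ sites preceding $x$. Let $\mathcal F_m$ be the linear span of the functions that depend on one window of length at most $m$.

**Proposition 1.** *Every equilibrium satisfies $\langle Lf\rangle=0$ for all $f\in\mathcal F_m$. The logarithms of $\mu$ and of its marginals on $[1,k]$ belong to $\mathcal F_m$.*

**Proof:** If $f$ depends on a window of length $m$, each $L_yf$ depends on a window of length at most $m+1$. The marginals of $\mu$ on windows of length $m+1$ are given by (1). Hence $\langle Lf\rangle$ is the derivative of $\langle f\rangle$ in the closed model, and it vanishes. The second claim follows from the product formula. ∎

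With $\rho_x=\langle\tau_x\rangle$, the choice $f=\tau_x$ gives a constant current
$$
J=\alpha(1-\rho_1)=\langle\tau_x(1-\tau_{x+1})\rangle=\beta\rho_n .
$$
As in Pioch et al. (2024), we measure the error by
$$
\mathcal E=\Big(\frac1n\sum_{x=1}^n(\rho_x-\rho_x^*)^2\Big)^{1/2}.
$$
The *mirror map* $\tau_x\mapsto1-\tau_{n+1-x}$ sends equilibria to equilibria, interchanges $\alpha$ and $\beta$, and preserves $J$. Statements for HD therefore follow from those for LD.

If $\alpha<1$, we extend $\mu$ to the left by sufficiently many independent Bernoulli($\alpha$) sites $x\le0$, so that $c_x=\alpha$ there. In expectations of functions of the sites $x\ge1$, the entry then acts like a hop from site $0$ to site $1$. Define
$$
\sigma_y=\langle L_y\log\mu\rangle,\qquad
d_y^2=\sum_{\tau:\,\tau_y=1,\ \tau_{y+1}=0}\Big(\sqrt{\mu(\tau)}-\sqrt{\mu(\tau^y)}\Big)^2,\qquad
\Phi(a)=J\lambda(a)-a .
$$
Here $\sigma_y$ refers to the unextended measure, $d_0$ uses the extension, and $d_y=0$ for $y<0$. Proposition 1 gives the entropy balance
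$$
\sum_{y=0}^n\sigma_y=0. \tag{2}
$$

**Lemma 2.** *Every equilibrium has the following properties.*

(a) $\sigma_y\le\rho_{y+1}-\rho_y-d_y^2$ *for* $1\le y<n$.

(b) $\sigma_0\le\rho_1+\Phi(\alpha)-d_0^2$ *if* $\alpha<1$.

(c) $\sum_{y=1}^{n-1}d_y^2\le2$, *and* $J\ge J_0$ *for some* $J_0(\alpha,\beta)>0$.

(d) $\langle\tau_x(1-\tau_{x+1})\lambda(c_x)\rangle-\rho_x\le\Phi(\alpha)$ *if* $\alpha<1$ *and* $1\le x<n$.

**Proof:** We use $p\log(q/p)\le q-p-(\sqrt p-\sqrt q)^2$. Summing it with $p=\mu(\tau)$ and $q=\mu(\tau^y)$ gives (a). Summing it over the words $v$ on $[2,n]$, with $p=\alpha\mu(0v)$ and $q=(1-\alpha)\mu(1v)$, gives $\sigma_0-J\lambda(\alpha)\le\rho_1-\alpha-d_0^2$. This is (b).

Jensen's inequality gives $\sigma_0\le J\lambda(\rho_1)\le J\log(1/J)$, and the mirror map gives the same bound for $\sigma_n$. By (2) and (a),
$$
\sum_{y=1}^{n-1}d_y^2\le2J\log(1/J)+J/\alpha+J/\beta-1 .
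$$
The right side is at most $2$ and tends to $-1$ as $J\to0$, which proves (c).

For (d), apply Proposition 1 to the logarithm of the marginal on $[1,x]$. By the proofs of (a) and (b), the bonds $0,\dots,x-1$ contribute at most $\rho_x+\Phi(\alpha)$. Bond $x$ contributes $-\langle\tau_x(1-\tau_{x+1})\lambda(c_x)\rangle$. ∎

The numbers $d_y$ measure how far $\mu$ is from being exchangeable. Exchanging sites $y$ and $y+1$ moves $\mu$ by $\sqrt2\,d_y$ in the Hellinger distance $\|\sqrt P-\sqrt{P'}\|_2$. Exchanging sites $x<x'$ is a product of adjacent exchanges, each used at most twice, so it moves $\mu$ by at most
$$
2\sqrt2\sum_{y=x}^{x'-1}d_y. \tag{3}
$$
We also recall that the $\ell^1$-distance of two probability measures is at most twice their Hellinger distance.

**Lemma 3.** *Let $\alpha<1$ and $V_x=\langle(c_{x+1}-c_x)^2\rangle$. Then*
$$
V_x\le8(m+1)\sum_{y=x-m}^xd_y^2\qquad(0\le x<n), \tag{4}
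$$
$$
\big\langle\tau_y(1-\tau_{y+1})\,(c_x(\tau^y)-c_x(\tau))^2\big\rangle\le d_y^2\qquad(0\le y\le x-2). \tag{5}
$$

**Proof:** For positive measures $P,P'$ on pairs $(u,i)$ with $i\in\{0,1\}$ we have
$$
\sum_uP(u)\,\big(P(1|u)-P'(1|u)\big)^2\le\|\sqrt P-\sqrt{P'}\|_2^2. \tag{6}
$$
Indeed, let $\vartheta,\vartheta'$ be the polar angles of $(\sqrt{P(u,0)},\sqrt{P(u,1)})$ and of the same vector for $P'$. The two vectors are at distance at least $\sqrt{P(u)}\,|\sin(\vartheta-\vartheta')|$, and $|\sin^2\vartheta-\sin^2\vartheta'|\le|\sin(\vartheta-\vartheta')|$.

Since the Hellinger distance decreases under taking marginals, (5) is a case of (6). For (4), let $P$ and $P'$ be the laws of
$$
\big((\tau_{x-m+1},\dots,\tau_{x-1},\tau_x),\ \tau_{x+1}\big)\quad\text{and}\quad\big((\tau_{x-m+1},\dots,\tau_{x-1},\tau_{x-m}),\ \tau_x\big).
$$
By the Markov property, $P(1|u)=c_{x+1}$ and $P'(1|u)=c_x$. The two laws differ by a cyclic permutation of the sites $x-m,x,x+1$, so by (3) their distance is at most $2\sqrt2\sum_{y=x-m}^xd_y$. Now apply (6) and the Cauchy–Schwarz inequality. ∎

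## 3. Estimates at the ends of the chain

We use the following results of Derrida et al. (1993). The measure $\pi_M^{a,\beta}$ is proportional to the weight $w$ determined by
$$
w(\emptyset)=1,\quad w(0v)=\frac{w(v)}a,\quad w(u1)=\frac{w(u)}\beta,\quad w(u10v)=w(u1v)+w(u0v). \tag{7}
$$
Moreover, $J_M(1,1)=(M+2)/(4M+2)$, and $J_M(\alpha,1)\to j(\alpha)$ for $\alpha<\frac12$.

We need a queueing form of the two-line representation of Bryc and Zatitskii (2024). Let $0<a\le\frac12$ and $z=\frac{(1-a)(1-\beta)}{a\beta}$. Let $\zeta_1,\zeta_2,\dots$ be independent Bernoulli($1-a$) variables, with expectation $\mathbb E$. For a word $v$ of length $M$ set
$$
S_i=\sum_{x=M-i+1}^M(v_x-\zeta_x),\qquad W=\max_{0\le i\le M}S_i,\qquad g(v)=\mathbb E\,z^W,
$$
where $0^0=1$. Then $g>0$ and
$$
\pi_M^{a,\beta}(v)\ \propto\ \nu_a(v)\,g(v). \tag{8}
$$
To check this, note that $W$ is the final value of the recursion $W\mapsto(W+v_x-\zeta_x)^+$ started at $0$. A leading $0$ has no effect, and a final $1$ multiplies $g$ by $1-a+az=(1-a)/\beta$. The pair $10$ acts like a single Bernoulli($a$) letter. Hence $j(a)^{-M}\nu_a\,g$ satisfies (7).

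Part (b) of the next lemma is a version of the approximations of Nestoridi and Schmid (2024).

**Lemma 4.** (a) *For $0<b\le\frac12$ we have $\pi_M^{1,b}\le2\sqrt M\,\nu_{1-b}$ pointwise.*

(b) *In LD we have $\|\pi_n-\nu_\alpha\otimes\pi_M\|_{\rm TV}\le Ce^{-\gamma M}$ for all $n\ge M$, where $\nu_\alpha$ occupies the first $n-M$ sites.*

**Proof:** (a) The mirror image is $\pi_M^{b,1}$, for which $z=0$ and $g\le1$. The normalizing constant in (8) is the probability that $\max_iS_i\le0$ when $v$ has law $\nu_b$. This probability is smallest for $b=\frac12$. In that case the reflection principle bounds it below by $\binom{2M}M4^{-M}\ge1/(2\sqrt M)$.

(b) Take $a=\alpha$ and let $v$ have law $\nu_\alpha$. Since $\alpha<\min(\beta,\frac12)$, we can choose $t$ with $\max(1,z)<t<((1-\alpha)/\alpha)^2$. Then $t^{S_1}$ has mean
$$
\omega=(1-\alpha+\alpha t)\big(\alpha+(1-\alpha)/t\big)<1 .
$$
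If the maxima of $S_i$ over $i\le n$ and over $i\le M$ differ, the former is attained at some $i>M$. The two weights $g$ therefore differ by at most $\sum_{i>M}\omega^i$ in $L^1(\nu_\alpha)$. Both normalizing constants are at least the probability that $\sup_{i\ge0}S_i\le0$, which is positive because the drift is negative. ∎

**Lemma 5.** *Let $M\le m$ and $0<b\le\beta$. The marginal of $\mu$ on the last $M$ sites is stochastically dominated by $\pi_M^{1,b}$. Moreover, $J\le J_M(\alpha,1)\le J_M(1,1)$.*

**Proof:** By Proposition 1, this marginal is stationary for a TASEP on $M$ sites with exit rate $\beta$ and entry rate $\langle\tau_{n-M}\mid\tau_{n-M+1},\dots,\tau_n\rangle\le1$ (or $\alpha$, if $M=n$). The basic coupling keeps this chain below the TASEP with rates $(1,b)$, which proves the first claim. In the same way, the marginal on the first $M$ sites dominates $\pi_M^{\alpha,1}$. Hence $J=\alpha(1-\rho_1)\le J_M(\alpha,1)$. The same coupling shows that $J_M(\alpha,1)$ increases with $\alpha$. ∎

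Because $\log\pi_M$ lies in $\mathcal F_m$ for $M\le m$, the exact solution on a short chain is an admissible test function. This gives the central estimate.

**Proposition 6.** *Let $0<a<\frac12$, $1\le M\le m$ and $k=n-M\ge1$. Let $t\ge\max(1,z)$, $0<\theta\le1$, $b=\min(\beta,\frac12)$ and*
$$
\Lambda=\big(b+(1-b)t^\theta\big)\big(a+(1-a)/t\big)^\theta .
$$
*Then*
$$
\sum_{y=k}^n\sigma_y\le-\rho_k-\Phi(a)+2\beta^{-1}\sqrt M\,\Lambda^{M-1}. \tag{9}
$$

**Proof:** Let $\nu=\nu_a\otimes\pi_M^{a,\beta}$. Write the word on the last $M$ sites as $v_1v'$, and put $R=g(0v')/g(1v')$. Let $L_y^*$ be the transpose of $L_y$. The inequality $\log u\le u-1$ gives
$$
\langle L_y\log(\mu/\nu)\rangle\le\langle L_y^*\nu/\nu\rangle .
$$
By (8), $L_k^*\nu/\nu=(1-\tau_k)v_1R-\tau_k(1-v_1)$. Since $\pi_M^{a,\beta}$ is stationary, the bonds $y>k$ together contribute the negative of its entry term, namely $-(1-a)v_1R+a(1-v_1)$. Adding the two expressions, we get
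$$
\sum_{y=k}^nL_y^*\nu/\nu=(a-\tau_k)\big(1+v_1(R-1)\big).
$$
Proposition 1 also gives
$$
\sum_{y=k}^n\langle L_y\log\nu\rangle=\langle L\log\pi_M^{a,\beta}\rangle-J\lambda(a)=-J\lambda(a).
$$
Thus the left side of (9) is at most $-\rho_k-\Phi(a)+\langle|R-1|\rangle$.

Let $W$ and $S=S_{M-1}$ refer to $v'$. Then $g(0v')=g(v')$ and
$$
g(1v')=(1-a)g(v')+a\,\mathbb E\,z^{\max(W,S+1)}=g(v')+a(z-1)\,\mathbb E[z^W;\,W=S].
$$
Note that $W=S$ implies $S\ge0$. Put
$$
X=\mathbb E\,t^S=t^N\big(a+(1-a)/t\big)^{M-1},
$$
where $N$ is the number of particles in $v'$.

If $z\ge1$, then $g\ge1$ and $a(z-1)\le1/\beta$. Hence $0\le1-R\le\min(1,X/\beta)$.

If $z<1$, then $z^W$ is increasing in $\zeta$. The event $W=S$ says that all initial partial sums of $v'-\zeta$ are nonnegative, so it is decreasing in $\zeta$. Harris' inequality gives $\mathbb E[z^W;W=S]\le g(v')\,\mathbb P(S\ge0)$. Since $g(1v')\ge(1-a)g(v')$ and $a<\frac12$, we obtain $0\le R-1\le\mathbb P(S\ge0)\le\min(1,X)$.

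In both cases $|R-1|\le X^\theta/\beta$. The function $X^\theta$ is increasing in $v'$, and its mean under $\nu_{1-b}$ is $\Lambda^{M-1}$. Lemmas 5 and 4(a) complete the proof. ∎

## 4. Error bounds uniform in the lattice length

Proposition 6 will show that $\sum_yd_y^2$ is small on most of the chain. Adding up the resulting differences between neighboring densities would cost a factor $\sqrt n$. We avoid this loss by a balance law whose error terms are quadratic in the $d_y$.

**Lemma 7.** *Let $\alpha<\frac12$, $k\le n$ and $\sum_{y=0}^{k-1}d_y^2\le\varepsilon$. Then $\langle(c_x-\alpha)^2\rangle\le Cm^2\varepsilon$ for all $x\le k-1$.*

**Proof:** Choose polynomials $\varphi,\psi$ with
$$
\varphi'(r)=(1-2r)(r-\alpha),\qquad\psi'=j\varphi'',\qquad\psi(\alpha)=0 .
$$
Put $A(r)=\varphi(r)+(1-r)\varphi'(r)$ and $B(r)=\varphi(r)-r\varphi'(r)$. For $1\le x\le k-1$, the function
$$
f_x=\varphi(c_x)+\varphi'(c_x)(\tau_x-c_x)=\tau_xA(c_x)+(1-\tau_x)B(c_x)
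$$
lies in $\mathcal F_m$. We evaluate $\langle Lf_x\rangle=0$ bond by bond.

For a bond $y\le x-2$, condition on the sites preceding $x$ and let $\tilde c=c_x(\tau^y)$. The mean change of $f_x$ is
$$
\varphi(\tilde c)+\varphi'(\tilde c)(c_x-\tilde c)-\varphi(c_x)=O\big((c_x-\tilde c)^2\big),
$$
and it vanishes for $y<x-m$. By (5), these bonds contribute a total $E_x$ with $|E_x|\le C\sum_{y=x-m}^{x-2}d_y^2$.

Write $c=c_{x-1}$, and let $c^0,c^1$ be the values of $c_x$ for $\tau_{x-1}=0,1$. Bond $x-1$ contributes $\langle c(1-c^1)(A(c^0)-B(c^1))\rangle$. Bond $x$ contributes $-\langle\tau_x(1-\tau_{x+1})\varphi'(c_x)\rangle$. Hence the quantities
$$
Q_x=\langle\tau_x(1-\tau_{x+1})\varphi'(c_x)-\psi(c_x)\rangle
$$
satisfy $Q_0=0$ and $Q_x-Q_{x-1}=E_x-\langle G\rangle$, where
$$
G=c\,\psi(c^1)+(1-c)\psi(c^0)-\psi(c)-c(1-c^1)\big[A(c^0)-B(c^1)-\varphi'(c)\big].
$$
Set $F_{10}=c(1-c^1)$ and $F_{01}=(1-c)c^0$. Using $A-B=\varphi'$, $A'=(1-r)\varphi''$ and $B'=-r\varphi''$, we find
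$$
G=c\int_c^{c^1}\varphi''(r)\,r(c^1-r)\,dr+\int_c^{c^0}\varphi''(r)(1-r)\big[(1-c)(r-c^0)+F_{01}-F_{10}\big]\,dr .
$$
With $D=|\sqrt{F_{01}}-\sqrt{F_{10}}|$ we have
$$
|c^0-c|\,|F_{01}-F_{10}|\le|c^0-c|\big(D^2+2D\sqrt{1-c}\big)\le2D^2+(1-c)(c^0-c)^2 .
$$
Furthermore, $\langle D^2\rangle\le d_{x-1}^2$ and $V_{x-1}=\langle c(c^1-c)^2+(1-c)(c^0-c)^2\rangle$. It follows that $\langle|G|\rangle\le C(V_{x-1}+d_{x-1}^2)$. Summing over $x$ and using (4), we obtain
$$
|Q_x|\le Cm^2\varepsilon\qquad(x\le k-1).
$$

Finally, let $q=j\varphi'-\psi$. Then $q(\alpha)=0$ and $q'(r)=(1-2r)^2(r-\alpha)$, so $q(r)\ge\gamma(r-\alpha)^2$ on $[0,1]$. Since
$$
Q_x=\langle q(c_x)\rangle-\langle\tau_x(c_{x+1}-c_x)\varphi'(c_x)\rangle
$$
and $|\varphi'(r)|\le|r-\alpha|$, we get
$$
\gamma\langle(c_x-\alpha)^2\rangle\le Cm^2\varepsilon+\sqrt{V_x\,\langle(c_x-\alpha)^2\rangle}.
$$
The claim now follows from (4). ∎

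**Theorem 8.** *Let $\alpha<\min(\beta,\frac12)$, and assume that*
$$
\beta\ge\tfrac12\qquad\text{or}\qquad\alpha^\beta(1-\alpha)^{1-\beta}<(1-\beta)^\beta\beta^{1-\beta}. \tag{10}
$$
*For all $2\le m\le n$, every equilibrium $\mu$ of order $m$ and every window $I$ of length at most $m/2$,*
$$
\|\mu_I-(\pi_n)_I\|_{\rm TV}\le Ce^{-\gamma m}.
$$
*In particular, $\max_x|\rho_x-\rho_x^*|+|J-J_n(\alpha,\beta)|\le Ce^{-\gamma m}$.*

**Proof:** We may assume that $m$ is large and $n>m$. Take $a=\alpha$, $M=\lfloor m/2\rfloor$ and $k=n-M$ in Proposition 6. The derivative of $\log\Lambda$ at $\theta=0$ is
$$
(1-b)\log t+\log\big(\alpha+(1-\alpha)/t\big). \tag{11}
$$
If $z\le1$, this is negative for $t$ slightly above $1$, because $\alpha<b$.

If $z>1$, that is $\alpha+\beta<1$, take $t=z$. Then (11) is the logarithm of $z^{1-b}\alpha/(1-\beta)$. For $\beta\ge\frac12$ this number is $\sqrt{j(\alpha)/j(\beta)}<1$. For $\beta<\frac12$ it is the ratio of the two sides of the second inequality in (10).

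In every case $\Lambda<1$ for some small $\theta$. Inserting Lemma 2(a), (b) and (9) into (2) gives
$$
\sum_{y=0}^{k-1}d_y^2\le\varepsilon:=Ce^{-\gamma m}.
$$
If $I\subset[1,k-1]$, coupling the sites one after another and using Lemma 7 yields
$$
\|\mu_I-\nu_\alpha\|_{\rm TV}\le\sum_{x\in I}\langle|c_x-\alpha|\rangle\le Cm^2\sqrt\varepsilon .
$$
Together with Lemma 4(b), this proves the claim for these windows.

Every other window of length at most $m/2$ lies within the last $m$ sites. Let $p$ be the marginal of $\mu$ on these sites, and let $s=n-m\le k-1$. Let $\bar\tau$ be the average of $\tau_{s-\ell+1},\dots,\tau_s$, where $\ell=\lceil\varepsilon^{-1/2}\rceil$ and the extension to the left is used if necessary. If $F$ is a function of the last $m$ sites with $|F|\le1$, then (3) gives
$$
|\langle(\tau_s-\bar\tau)F\rangle|\le C\sqrt{\ell\varepsilon}.
$$
The variables $\tau_x-c_x$ are martingale differences, so Lemma 7 gives $\langle|\bar\tau-\alpha|\rangle\le\ell^{-1/2}+Cm\sqrt\varepsilon$. Therefore
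$$
|\langle(\tau_s-\alpha)F\rangle|\le\Delta:=Cm\,\varepsilon^{1/4}. \tag{12}
$$

Let $L^{(m)}$ and $P_T$ be the generator and semigroup of the $m$-site TASEP with rates $\alpha,\beta$. On functions of the last $m$ sites, $L$ differs from $L^{(m)}$ only in having the entry rate $\tau_s$ in place of $\alpha$. By Proposition 1 and (12), $|p(L^{(m)}f)|\le\Delta$ whenever $0\le f\le1$. Integrating along the semigroup gives $\|p-pP_T\|_{\rm TV}\le T\Delta$.

In LD the total variation mixing time on $m$ sites is $O(m)$ (Elboim and Schmid, 2024, Theorem 1.1). Hence, for some $T\le Cm$, the map $P_T$ contracts total variation distances by the factor $\frac12$. It follows that $\|p-\pi_m\|_{\rm TV}\le2T\Delta$. Lemma 4(b), with $m$ in place of $M$, finishes the proof. ∎

In the MC phase we apply Proposition 6 at both ends, with a reference density just below $\frac12$.

**Theorem 9.** *Let $\alpha,\beta\in[\frac12,1]$. For all $2\le m\le n$, every equilibrium of order $m$ satisfies*
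$$
|J-J_n(\alpha,\beta)|\le C\,\frac{\log m}m,\qquad\mathcal E\le C\Big(\frac{\log m}m\Big)^{1/4}.
$$

**Proof:** Let $M_0\le M\le m/3$, where $M_0$ is a large constant. Put
$$
\delta=\sqrt{6\log M/M},\qquad a=\tfrac12-\delta,\qquad t=(1-a)/a,\qquad\theta=\tfrac12 .
$$
Then $t\ge\max(1,z)$ and
$$
\Lambda=\tfrac12\big(\sqrt{1-2\delta}+\sqrt{1+2\delta}\big)\le1-\delta^2/2 .
$$
The last term in (9) is thus at most $CM^{-5/2}\le C\delta^3$. The mirror image of (9) reads
$$
\sum_{y=0}^M\sigma_y\le\rho_{M+1}-1-\Phi(a)+C\delta^3 .
$$
Inserting both bounds and Lemma 2(a) into (2), we obtain
$$
\sum_{y=M+1}^{n-M-1}d_y^2\le2J\log\frac{1+2\delta}{1-2\delta}-2\delta+C\delta^3\le8\delta\big(J-\tfrac14\big)+C\delta^3 .
$$
Lemma 5 gives $J\le\frac14+\frac3{8M}\le\frac14+\delta^2$. Consequently
$$
|J-\tfrac14|\le C\delta^2,\qquad\sum_{y=M+1}^{n-M-1}d_y^2\le C\delta^3. \tag{13}
$$

Every site $x\in[M+1,n-M]$ lies in a window $I\subset[M+1,n-M]$ of length $\ell=\lceil1/\delta\rceil$. By (3) and (13), exchanging two sites of $I$ moves $\mu$ by $O(\sqrt{\ell\delta^3})=O(\delta)$. Two such exchanges turn any ordered pair of distinct sites $i,i'\in I$ into a pair $(y,y+1)$. Hence $\langle\tau_i(1-\tau_{i'})\rangle=J+O(\delta)$ and $\rho_i=\rho_x+O(\delta)$.

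For the average $\bar\tau$ over $I$ this gives
$$
\langle(\bar\tau-\tfrac12)^2\rangle=\tfrac14-\langle\bar\tau(1-\bar\tau)\rangle\le C\delta,
$$
and therefore
$$
|\rho_x-\tfrac12|\le C(\log M/M)^{1/4}. \tag{14}
$$

The measure $\pi_n$ is an equilibrium of order $n$, so it satisfies (13) and (14) as well. The choice $M=\lfloor m/3\rfloor$ gives the bound on the current. For the density at $x$ take $M=\min(x-1,n-x,\lfloor m/3\rfloor)$, and use the trivial bound if $M<M_0$. Summation yields
$$
n\mathcal E^2\le Cn\sqrt{\log m/m}+C\sqrt{m\log m},
$$
which proves the claim because $m\le n$. ∎

## 5. Long lattices and the critical line

On the critical line, the exact stationary state looks locally like a mixture of $\nu_\alpha$ and $\nu_{1-\alpha}$. The next lemma shows that a closure with short memory cannot maintain such a mixture along a long chain.

**Lemma 10.** *Let $\alpha<1$. There is $K=K(\alpha,\beta)>1$ such that every equilibrium satisfies*
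$$
\sum_{x=m+1}^{n-m}\Big(\langle|c_x-\rho_x|\rangle+\sqrt{V_x}\Big)\le K^m\sqrt n .
$$

**Proof:** For $m<x\le n-m$ put $U_x=\sum_{y=x}^{x+m-1}\sqrt{V_y}$, so that $\langle|c_y-c_x|\rangle\le U_x$ for $x\le y\le x+m$. Let $r_1$ and $r_0$ be the values of $c_{x+m-1}$ when the $m-1$ preceding sites are all occupied and all empty, respectively. Then
$$
\langle\tau_x\cdots\tau_{x+m-2}\,|c_x-r_1|\rangle\le U_x .
$$
Working from right to left, replace each $\tau_y$ first by its conditional expectation $c_y$ and then by $c_x$. Each step costs at most $U_x$. The same argument applies to empty sites, so
$$
\big\langle c_x^{m-1}|c_x-r_1|+(1-c_x)^{m-1}|c_x-r_0|\big\rangle\le2mU_x. \tag{15}
$$
We also have
$$
|J-\langle j(c_x)\rangle|=|\langle\tau_x(c_x-c_{x+1})\rangle|\le\sqrt{V_x}. \tag{16}
$$

Suppose that $U_x\le J_0/2$. Then $\langle j(c_x)\rangle\ge J_0/2$ by Lemma 2(c). Jensen's inequality and (15) give
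$$
(J_0/2)^{m-1}|r_1-r_0|\le\langle j(c_x)^{m-1}\rangle\,|r_1-r_0|\le2mU_x .
$$
Since $\max(c_x,1-c_x)\ge\frac12$, (15) also gives $\langle|c_x-r_1|\rangle\le|r_1-r_0|+2^mmU_x$. As $\langle c_x\rangle=\rho_x$, we conclude that $\langle|c_x-\rho_x|\rangle\le C^mU_x$. If $U_x>J_0/2$, this last bound is trivial.

Finally, (4), Lemma 2(c) and the Cauchy–Schwarz inequality give $\sum_xU_x\le Cm^2\sqrt n$. ∎

**Theorem 11.** *Let $\alpha<\frac12$ and $\alpha\le\beta$. There are $\kappa>0$ and $m_0\ge1$, with $m_0=1$ if $\alpha=\beta$, for which the following holds. Along every sequence of equilibria with $n\to\infty$ and $m_0\le m\le\kappa\log n$, we have $J\to\alpha(1-\alpha)$ and*

(a) $\mathcal E\to0$ *if* $\alpha<\beta$,

(b) $\liminf\mathcal E\ge(1-2\alpha)/\sqrt{12}$ *if* $\alpha=\beta$.

**Proof:** Choose $\kappa$ so that $K^m\le n^{1/4}$ for $m\le\kappa\log n$. If $\beta<\frac12$, require the same for the mirror image of $\mu$. Call a site $x\in[m+1,n-m]$ *good* if
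$$
\langle|c_x-\rho_x|\rangle+\sqrt{V_x}\le n^{-1/8}
$$
and, when $\beta<\frac12$, the same bound holds at the corresponding site of the mirror image. By Lemma 10, all but $o(n)$ sites are good.

Consider a subsequence with good sites $x=x(n)$ such that $\rho_x\to\rho$. Then $c_x\to\rho$ in probability. By (16), $J\to j(\rho)$, and Lemma 2(c) implies $0<\rho<1$. We have
$$
\langle\tau_x(1-\tau_{x+1})\lambda(c_x)\rangle\ge J\lambda(\rho)-\big\langle c_x(\lambda(\rho)-\lambda(c_x))^+\big\rangle .
$$
The last term tends to $0$, because $r(\lambda(\rho)-\lambda(r))^+$ extends continuously to $[0,1]$ and vanishes at $\rho$. Lemma 2(d) therefore gives
$$
0\ge j(\rho)\big(\lambda(\rho)-\lambda(\alpha)\big)-(\rho-\alpha)=\int_\alpha^\rho\Big(\frac{j(\rho)}{j(r)}-1\Big)\,dr .
$$
The function $j$ is strictly increasing on $[0,\frac12]$, so $\rho\le\frac12$ forces $\rho=\alpha$. If $\beta<\frac12$, the mirror argument shows that $\rho\ge\frac12$ forces $\rho=1-\beta$.

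(a) For $\beta<\frac12$, choose $m_0$ with $J_{m_0}(\alpha,1)<j(\beta)$. Lemma 5 then excludes $\rho=1-\beta$. For $\beta\ge\frac12$, Theorem 8 and Lemma 4(b) give $|\rho_x-\alpha|\le Ce^{-\gamma m}$ for $x\le n-m$. This excludes $\rho\ge\frac12$ if $m_0$ is large.

Thus $J\to j(\alpha)$, and $\rho_x\to\alpha$ uniformly on the good sites. By Lemma 4(b), also $\rho_x^*\to\alpha$ uniformly for $x\le n-\sqrt n$. Hence $\mathcal E\to0$.

(b) Here $J\to j(\alpha)$, and the distance from $\rho_x$ to $\{\alpha,1-\alpha\}$ tends to $0$ uniformly on the good sites. The exact profile satisfies $\rho^*_{\lfloor sn\rfloor}\to\alpha+(1-2\alpha)s$ for $0<s<1$ (Liggett, 1999, Part III, Theorem 3.41). Therefore
$$
\liminf\mathcal E^2\ge(1-2\alpha)^2\int_0^1\min(s,1-s)^2\,ds=\frac{(1-2\alpha)^2}{12}.\qquad∎
$$

Let $m_*(n,\varepsilon)\le n$ be the smallest order at which every equilibrium has $\mathcal E\le\varepsilon$.

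**Corollary 12.** *Let $\alpha,\beta\in(0,1]$. Off the critical line, $\sup_nm_*(n,\varepsilon)<\infty$ for every $\varepsilon>0$. On the critical line, $m_*(n,\varepsilon)>\kappa\log n$ for all large $n$ whenever $\varepsilon<(1-2\alpha)/\sqrt{12}$.*

**Proof:** In MC apply Theorem 9. In LD and HD, Theorem 11(a) and its mirror image give $m_*\le m_0$ for all large $n$, and $m_*\le n$ covers the finitely many remaining lengths. The last assertion follows from Theorem 11(b). ∎

## 6. Conclusion

For unit internal rates, the order needed for a prescribed accuracy stays bounded in $n$ for every accuracy if and only if $(\alpha,\beta)$ lies off the critical line. Under condition (10), $O(n\varepsilon^{-C})$ equations determine all equilibrium densities and the current to within $\varepsilon$. On the critical line, orders up to $\kappa\log n$ reproduce the limiting current but miss the density profile.

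Some questions remain open. In the part of LD and HD where (10) or its mirror image fails, we have Theorem 11(a) but no bound that holds simultaneously for all $m$ and $n$. On the critical line we do not know whether an order proportional to $\log n$ suffices. We do not claim that the rates in Theorems 8 and 9 are sharp. Our results concern equilibria only, and they do not cover bottlenecks or fast lanes.
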